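\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An inhomogeneous PME with signed data: sharp asymptotics]{An inhomogeneous porous medium equation with rough density and signed data: uniqueness and sharp asymptotics}
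\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a solution of $\rho u_t=\Delta(u^m)$, $m>1$, to be asymptotically self-similar. The density $\rho$ is merely measurable and comparable at infinity to $|x|^{-\gamma}$, $\gamma\in[0,2)$. For data of order $|x|^{-\alpha}$ we cover the whole range $-\frac{2-\gamma}{m-1}<\alpha\le N-\gamma$. Weak convergence of the rescaled density and datum is enough for locally uniform convergence of the rescaled solution. Under a one-sided bound, which is void for nonnegative data, it is also necessary. We characterize in the same way global uniform convergence and convergence in relative error. The main step is the uniqueness of sign-changing solutions whose initial datum is a signed Radon measure, which to our knowledge was open even for $\rho\equiv1$ and finite measures.
\end{abstract}

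\keywords{Porous medium equation; rough weights; signed measures; uniqueness; self-similar asymptotics; relative error.}

\maketitle

\section{Introduction}

This paper deals with the large-time behavior of solutions to the \emph{weighted porous medium equation}
\begin{equation}\label{wpme}
\begin{cases}
\rho\,u_t=\Delta(u^m) & \text{in } \R^N\times(0,T)\,,\\
\rho\,u=\mu & \text{on } \R^N\times\{0\}\,,
\end{cases}
\end{equation}
where $m>1$, $N\ge3$ and $u^m:=|u|^{m-1}u$. The weight $\rho$ is measurable and comparable at infinity to $|x|^{-\gamma}$, with $\gamma\in[0,2)$, and $\mu$ is a signed Radon measure. We ask for which pairs $(\rho,\mu)$, and in which norms, $u$ approaches a self-similar solution. In the model case $\mu=\rho u_0$, with $\rho\approx c|x|^{-\gamma}$ and $u_0\approx b|x|^{-\alpha}$ at infinity, and the natural range of exponents is
\begin{equation}\label{range}
-\frac{2-\gamma}{m-1}<\alpha\le N-\gamma\,.
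\end{equation}
At the lower endpoint solutions blow up in finite time \cite{MP}, and beyond the upper one the data are integrable.

For $\rho\equiv1$, existence under optimal growth conditions is due to B\'enilan, Crandall and Pierre \cite{BCP}. Nonnegative solutions have an initial trace \cite{AC} and are determined by it \cite{P,DK}. These results were extended to rough weights by Muratori and Petitt \cite{MP} and by Grillo, Muratori, Petitt and Simonov \cite{GMPS}. Uniqueness for \emph{sign-changing} solutions with measure data is recorded as an open problem, already for $\rho\equiv1$, in \cite{DaK}, in \cite[Section 4]{KM} and in \cite[Section 1.1]{GMPS}.

Integrable solutions converge to a Barenblatt solution: see \cite{FK} for $\rho\equiv1$, \cite{KV} for changing sign, and \cite{RV} for weights. For $\rho\equiv1$ and $u_0\ge0$, Alikakos and Rostamian \cite{AR} treated the interior of the range \eqref{range}. They obtained locally uniform convergence in self-similar variables, together with a converse. The upper endpoint, where a logarithm appears, is due to Kamin and Ughi \cite{KU}.

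The closest work to ours is that of Muratori, Petitt and Quir\'os \cite{MPQ}. They construct the self-similar solution $\U_\alpha$ with weight $c|x|^{-\gamma}$ and initial value $b|x|^{-\alpha}$. In \cite[Theorem 2.8]{MPQ} they prove that $\norm{u(t)-\U_\alpha(t)}_{L^\infty}=o\big(\norm{\U_\alpha(t)}_{L^\infty}\big)$ under the following hypotheses:
\begin{enumerate}[(H1)]
\item $0<\alpha<N-\gamma$;
\item $\rho\in C^1(\R^N\setminus\{0\})$ and $|\nabla\rho|\le C|x|^{-\gamma-1}$;
\item $\xi^\gamma\rho(\xi\,\cdot)\to c|x|^{-\gamma}$ strongly in $L^1_\loc$ as $\xi\to\infty$;
\item $\xi^\alpha u_0(\xi\,\cdot)\to b|x|^{-\alpha}$ strongly in a uniformly local weighted $L^1$ norm.
\end{enumerate}
Without (H2), and with a variant of (H4), they obtain convergence in weighted $L^p$ spaces, $p<\infty$.

We remove (H2), replace (H1) by \eqref{range}, and replace (H3) and (H4) by weak convergence conditions that are also necessary. Theorem \ref{thm-loc} characterizes locally uniform convergence to $\U_\alpha$. Theorem \ref{thm-gen} does the same for arbitrary limits, which may be anisotropic or change sign, and it allows logarithmic normalizations. Theorem \ref{thm-glob} characterizes global convergence in a scale of weighted sup norms, which includes the uniform norm and the \emph{relative error}. For signed data the necessity statements require a bound on the negative part, and this bound cannot simply be omitted (Remark \ref{rem-ex}).

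Weak limits of signed data can be exploited only if they determine the solution. We therefore also solve the uniqueness problem mentioned above, in the growth class of \cite{BCP,MP} (Theorem \ref{thm-wp}). The idea is that the initial traces of $u_+$ and $u_-$ must be mutually singular. A common part would generate a nontrivial nonnegative solution, for which there is no room.

Several of our tools are borrowed. The link between limit points of rescaled data and of rescaled solutions was studied by V\'azquez and Zuazua \cite{VZ} for bounded data and $\rho\equiv1$. Our norms extend those of \cite{BCP,MP,MPQ}. As in \cite{MP}, smoothing is derived from the B\'enilan--Crandall inequality \cite{BC}, which we combine with a Green function in the spirit of \cite{BV,GMPS}. Comparison with solutions restarted at small times is used in \cite{DK}. The oscillation estimate follows the method of De Giorgi and DiBenedetto \cite{DiB}.

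\section{Preliminaries and statements of the main results}\label{prelim}

We write $\jb{x}:=1+|x|$ and $B_R:=B_R(0)$, and we set
\[
q:=\frac{2-\gamma}{m-1}\,,\qquad \theta:=\frac{2-\gamma}{N-\gamma}\,,\qquad \lambda:=\frac1{m-1+\theta}\,,
\]
so that $\lambda(m-1)=1-\theta\lambda<1$. The symbol $\wto$ denotes vague convergence of Radon measures, that is, convergence against $C_c(\R^N)$. By the Banach--Steinhaus theorem, a vaguely convergent sequence has locally bounded total variations. The Jordan decomposition of $\mu$ is $\mu_+-\mu_-$.

\subsection{Hypotheses on the weight}
Fix $\gamma\in[0,2)$ and $\overline C>\underline C>0$. For $d\in[0,1]$, let $\W_d$ be the set of measurable functions $\rho$ such that
\begin{equation}\label{weight}
\underline C\,(d+|x|)^{-\gamma}\le\rho(x)\le\overline C\,|x|^{-\gamma}\qquad\text{a.e.}
\end{equation}
Our only standing assumption is $\rho\in\W_1$, as in \cite{MP,MPQ,GMPS}. The rescaled weight $\rho_\xi(x):=\xi^\gamma\rho(\xi x)$ belongs to $\W_{1/\xi}$ for $\xi\ge1$. Weights are dominated by $\overline C|x|^{-\gamma}$, which is in $L^p_\loc$ for some $p>N/2$. Hence every sequence of weights has a vaguely convergent subsequence. Moreover, $\rho_k\wto\rho$ implies $f_k\rho_k\wto f\rho$ whenever $f_k\to f$ a.e.\ and the $f_k$ are locally uniformly bounded.

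\subsection{A scale of functional spaces}\label{norms}
Let $\beta\ge-q$. At a point $z$ where $u$ has size $\jb z^{-\beta}$, the distance covered by diffusion in unit time is
\[
r(z):=\jb z^{\frac{\gamma-\beta(m-1)}2}\le\jb z\,.
\]
Note that $r(z)=o(|z|)$ at infinity if $\beta>-q$. We zoom in at $z$ by setting
\begin{gather*}
u^z(y,t):=\jb z^\beta u(z+r(z)y,t)\,,\qquad \rho^z(y):=\jb z^\gamma\rho(z+r(z)y)\,,\\
\int\phi\,d\mu^z:=\frac{\jb z^{\beta+\gamma}}{r(z)^N}\int\phi\Big(\frac{x-z}{r(z)}\Big)\,d\mu(x)\,.
\end{gather*}
If $(\rho,\mu,u)$ satisfies \eqref{wpme}, then so does $(\rho^z,\mu^z,u^z)$. We define
\[
\norm\mu_\beta:=\sup_{z\in\R^N}|\mu^z|(B_{1/2})\,,\qquad \norm f_{\infty,\beta}:=\esssup_{x\in\R^N}\,\jb x^\beta|f(x)|\,.
\]
On $B_{\jb z/2}(z)$ we have $\frac12\jb z\le\jb x\le\frac32\jb z$. If $s\ge1$, any set $E\subset B_{sr(z)}(z)$ on which $\jb x$ is comparable to $\jb z$ can be covered by $Cs^N$ balls $B_{r(x)/4}(x)$ with $x\in E$. This gives the following facts.
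\begin{enumerate}[(N1)]
\item $\norm\mu_\beta\le C\sup_z|\mu^z|(B_{1/4})$, and $|\mu^z|(B_s)\le Cs^N\norm\mu_\beta$ for $1\le s\le\jb z/(2r(z))$.
\item Translations by vectors of $B_1$ are uniformly bounded for $\norm\cdot_\beta$, and each dilation is bounded.
\item $\norm\mu_{-q}\le C\norm\mu_\beta$, and $\norm\mu_{-q}$ is equivalent to $\sup_{R\ge1}R^{-(N-\gamma+q)}|\mu|(B_R)$.
\end{enumerate}
Thus $\norm\cdot_{-q}$ is equivalent to the norm of \cite{MP,GMPS}. Likewise, $\norm{\rho f}_0$ is equivalent to the norm $\norm f_{0,\rho}$ of \cite{MPQ}, which is the one in (H4). Constants may depend on $N,m,\gamma,\underline C,\overline C,\beta$ without further mention.

\subsection{Solutions and well-posedness}

\begin{den}\label{def-sol}
Let $\rho\in\W_1$ and $T\in(0,\infty]$. A \emph{solution in $(0,T)$ with weight $\rho$ and datum $\mu$} is a function $u\in C((0,T);L^1_\loc(\R^N,\rho))$ such that $\rho u_t=\Delta(u^m)$ in distributions, $\rho u(t)\wto\mu$ as $t\to0$, and
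\[
\sup_{0<t\le t_2}\norm{\rho u(t)}_{-q}+\sup_{t_1\le t\le t_2}\norm{u(t)}_{\infty,-q}<\infty\qquad\text{for all }0<t_1<t_2<T\,.
\]
The solution is \emph{global} if $T=\infty$.
\end{den}

These are the growth conditions of \cite{BCP,MP}. The solutions constructed in \cite{MP,GMPS}, and hence those studied in \cite{MPQ}, satisfy them. We use three known results, valid for every $\rho\in\W_1$.
\begin{enumerate}[(K1)]
\item \cite[Proposition 3.3]{MP} Each $u_0\in L^1(\R^N,\rho)\cap L^\infty(\R^N)$ is the initial value of a unique bounded \emph{energy solution} $u\in C([0,\infty);L^1(\R^N,\rho))$, with $\nabla u^m\in L^2_\loc((0,\infty);L^2(\R^N))$. It is strong, meaning that $\rho u_t\in L^1_\loc(\R^N\times(0,\infty))$, and it depends monotonically on $u_0$. If $u_0\ge0$, then $u_t\ge-u/((m-1)t)$.
\item \cite[Theorem 2.3]{MP} Two solutions in $(0,T)$ that belong to $C([0,T);L^1_\loc(\R^N,\rho))$ and agree at $t=0$ coincide.
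\item \cite[Theorem 2.9]{GMPS} Two \emph{nonnegative} solutions in $(0,T)$ with the same datum coincide.
\end{enumerate}

\begin{thm}[Well-posedness for signed measures]\label{thm-wp}
Let $\rho\in\W_1$.
\begin{enumerate}[\rm(i)]
\item If $u,\hat u$ are solutions in $(0,T)$ with data $\mu\le\hat\mu$, then $u\le\hat u$. In particular, a signed Radon measure is the datum of at most one solution.
\item Given $\beta\ge-q$ and $K>0$, there are $T_K,C_K>0$ such that every $\mu$ with $\norm\mu_\beta\le K$ is the datum of a solution in $(0,T_K)$, and on this interval
\begin{equation}\label{bounds}
\norm{\rho u(t)}_\beta\le C_K\,,\qquad\norm{u(t)}_{\infty,\beta}\le C_K\,t^{-\lambda}\,.
\end{equation}
\end{enumerate}
\end{thm}

The main novelty is (i). Part (ii) is known for $\beta=-q$ \cite[Theorem 2.8]{GMPS}, and for $\beta=0$ when $\mu$ is a function \cite[Proposition 3.2]{MPQ}.

\subsection{Rescalings and self-similar solutions}
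Let $\alpha>-q$ and
\[
\sigma:=2-\gamma+\alpha(m-1)>0\,,\qquad\lambda_\alpha:=\alpha/\sigma\,.
\]
A \emph{normalization of index $\alpha$} is a measurable function $a:[1,\infty)\to(0,\infty)$ such that $a(R\xi)/a(\xi)\to R^{-\alpha}$ as $\xi\to\infty$, for every $R>0$. The main example is $a(\xi)=\xi^{-\alpha}$. With $\tau(\xi):=\xi^{2-\gamma}a(\xi)^{1-m}$, we set
\[
u_\xi(x,t):=\frac{u(\xi x,\tau(\xi)t)}{a(\xi)}\,,\qquad\mu_\xi(E):=\frac{\mu(\xi E)}{\xi^{N-\gamma}a(\xi)}\,.
\]
Then $u_\xi$ is a solution with weight $\rho_\xi$ and datum $\mu_\xi$. The one-sided bound mentioned in the Introduction is
\begin{equation}\label{one-sided}
\limsup_{\xi\to\infty}\,(\mu_\xi)_-(B_1)<\infty\,.
\end{equation}

\begin{pro}\label{pro-self}
Let $\alpha\in(-q,N-\gamma)$ and $b,c>0$. There is a unique global solution with weight $c|x|^{-\gamma}$ and datum $bc|x|^{-\alpha-\gamma}$. It has the form
\[
\U_\alpha(x,t)=t^{-\lambda_\alpha}g_\alpha\big(t^{-1/\sigma}|x|\big)\,,
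\]
where $g_\alpha$ is continuous and positive on $[0,\infty)$ and $s^\alpha g_\alpha(s)\to b$ as $s\to\infty$.
\end{pro}

For $\alpha>0$ this is contained in \cite[Theorem 2.2]{MPQ}, and $g_0\equiv b$.

\subsection{Main results and plan of the paper}
In the next three theorems, $\rho\in\W_1$ and $u$ is a global solution with datum $\mu$. Such a solution exists whenever condition (a) below holds, by Lemma \ref{lem-cluster}. Limits in $\xi$ are taken as $\xi\to\infty$.

\begin{thm}[Locally uniform convergence]\label{thm-loc}
Let $\alpha\in(-q,N-\gamma)$, $b,c>0$ and $a(\xi)=\xi^{-\alpha}$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\mu_\xi-b|x|^{-\alpha}\rho_\xi\wto0$ and, if $\alpha\ne0$, $\rho_\xi\wto c|x|^{-\gamma}$.
\item The bound \eqref{one-sided} holds, and
\begin{equation}\label{conv-loc}
t^{\lambda_\alpha}u\big(t^{1/\sigma}x,t\big)\longrightarrow g_\alpha(|x|)\qquad\text{in }L^\infty_\loc(\R^N)\,,\ \text{as }t\to\infty\,.
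\end{equation}
\end{enumerate}
In particular, if $\mu\ge0$ then {\rm(a)} is necessary and sufficient for \eqref{conv-loc}.
\end{thm}

\begin{thm}[Arbitrary limits]\label{thm-gen}
Let $a$ be a normalization of index $\alpha>-q$, and suppose that $\rho_\xi\wto\rho_*$ for some $\rho_*$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\mu_\xi$ converges vaguely to some Radon measure $\mu_*$.
\item The bound \eqref{one-sided} holds, and $u_\xi$ converges in $L^\infty_\loc(\R^N\times(0,\infty))$ to some function $\U$.
\end{enumerate}
In this case $\U$ is the global solution with weight $\rho_*$ and datum $\mu_*$. It is continuous, and $\U(x,t)=t^{-\lambda_\alpha}\U(t^{-1/\sigma}x,1)$.
\end{thm}

\begin{thm}[Global convergence]\label{thm-glob}
Let the equivalent conditions of Theorem \ref{thm-loc} hold, and set $\U=\U_\alpha$ and $U_0=b|x|^{-\alpha}$. Alternatively, let those of Theorem \ref{thm-gen} hold, and suppose that $\mu_*=U_0\rho_*$ in $\R^N\setminus\{0\}$, where $U_0\in C(\R^N\setminus\{0\})$ is homogeneous of degree $-\alpha$. For every $\beta\in(-q,\alpha]$, the following are equivalent.
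\begin{enumerate}[\rm(A)]
\item For every $\phi\in C_c(\R^N)$,
\[
\lim_{\substack{\xi\to\infty\\|z|\to\infty}}\ \frac{\jb z^{\beta+\gamma}}{r(z)^N}\int\phi\Big(\frac{x-z}{r(z)}\Big)\,\big(d\mu_\xi-U_0\,\rho_\xi\,dx\big)=0\,.
\]
\item $\limsup_{\xi\to\infty}\norm{(\mu_\xi)_-}_\beta<\infty$, and $\norm{u_\xi(t)-\U(t)}_{\infty,\beta}\to0$ for every $t>0$.
\end{enumerate}
\end{thm}

When $a(\xi)=\xi^{-\alpha}$ and $\U=\U_\alpha$, scaling shows that the convergence in (B) is equivalent to
\begin{equation}\label{conv-unif}
\lim_{t\to\infty}t^{\lambda_\alpha}\norm{u(t)-\U_\alpha(t)}_{L^\infty(\R^N)}=0
\end{equation}
if $\beta=0\le\alpha$. If $\beta=\alpha$, by Proposition \ref{pro-self} it is equivalent to
\begin{equation}\label{conv-rel}
\lim_{t\to\infty}\norm{\frac{u(t)}{\U_\alpha(t)}-1}_{L^\infty(\R^N)}=0\,.
\end{equation}
So for $\mu\ge0$, each of \eqref{conv-unif} and \eqref{conv-rel} holds if and only if (a) and the corresponding (A) do.

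\begin{cor}\label{cor}
Let $\rho\in\W_1$ satisfy $\rho_\xi\wto c|x|^{-\gamma}$, and let $\mu=\rho u_0$ with $u_0\in L^1_\loc(\R^N,\rho)$ of any sign. In {\rm(i)--(iii)} let $a(\xi)=\xi^{-\alpha}$ and $\alpha\in(-q,N-\gamma)$.
\begin{enumerate}[\rm(i)]
\item If $\alpha\ge0$ and $\norm{\mu_\xi-b|x|^{-\alpha}\rho_\xi}_0\to0$, then \eqref{conv-unif} holds.
\item If $\esslim_{|x|\to\infty}|x|^\alpha u_0(x)=b>0$, then \eqref{conv-rel} holds.
\item If $\mu_\xi\wto bc|x|^{-\alpha-\gamma}$, then \eqref{conv-loc} also holds in $L^1(\R^N,\Psi|x|^{-\gamma})$, for every bounded, radial, nonincreasing $\Psi\ge0$ with $\int\Psi|x|^{-\alpha-\gamma}dx<\infty$.
\item Let $\U$ be the Barenblatt solution with weight $c|x|^{-\gamma}$ and datum $M\delta_0$. Then $u_\xi(1)\to\U(1)$ in $L^\infty(\R^N)$ in each of the following cases:
\begin{itemize}
\item $u_0\in L^1(\R^N,\rho)$, with $a(\xi)=\xi^{\gamma-N}$ and $M=\int u_0\rho\,dx$;
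\item $\esslim_{|x|\to\infty}|x|^{N-\gamma}u_0(x)=b$, with $a(\xi)=\xi^{\gamma-N}\log(1+\xi)$ and $M=bc\,|\mathbb S^{N-1}|$.
\end{itemize}
\end{enumerate}
\end{cor}

Part (i) is \cite[Theorem 2.8]{MPQ} without (H2), and with weak convergence in (H3).

\begin{rem}[Two examples]\label{rem-ex}
Let $0<\alpha<N-\gamma$ and $a(\xi)=\xi^{-\alpha}$. The pair
\[
\rho=(2+\sin x_1)|x|^{-\gamma}\,,\qquad u_0=(1+8\sin x_1)\jb x^{-\alpha}
\]
violates (H2), (H3) and (H4). It satisfies (a) with $c=2$ and $b=3$, and (A) for every $\beta\in(-q,\alpha)$. Hence \eqref{conv-unif} holds.

Next let $\rho\equiv1$ and $u_0=\sin x_1$. The solution vanishes on the hyperplanes $x_1\in\pi\mathbb Z$, so it obeys the bound $|u|\le Ct^{-1/(m-1)}$ of the Dirichlet problem \cite{V}. Thus $|u_\xi(t)|\le C\xi^{-q}t^{-1/(m-1)}\to0$. However $|\mu_\xi|(B_1)\to\infty$, so $\mu_\xi$ has no vague limit. Therefore \eqref{one-sided} cannot be deleted from Theorem \ref{thm-gen}(b). We give no criterion for data that violate it.
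\end{rem}

\begin{rem}[Low dimensions]
If $\gamma=0$, a solution in dimension $N=1,2$ is also a solution in $\R^3$ that does not depend on the remaining variables. Hence Theorem \ref{thm-wp}(i) holds for the classical equation in every dimension. We do not treat $N\le2$ with $\gamma>0$.
\end{rem}

Section \ref{sec-est} contains the smoothing and compactness estimates. Theorem \ref{thm-wp} is proved in Section \ref{sec-uniq}, and the asymptotic results in Section \ref{sec-asym}. The proof of the oscillation estimate is deferred to Appendix \ref{app}.

\section{A priori estimates}\label{sec-est}

\subsection{Smoothing and stability}
Let $G$ be the Green function of $-\Delta$ in $\R^N$, and let $\psi:=G-|B_{1/2}|^{-1}G*\chi_{B_{1/2}}$. Then $0\le\psi\le C|y|^{2-N}\chi_{B_{1/2}}$, and $\psi(y)\to\infty$ as $y\to0$. Suppose that $w\in L^\infty_\loc$ satisfies $-\Delta w\le F$, with $F\in L^p_\loc$ and $p>N/2$. If $0$ is a Lebesgue point of $w$, the mean value inequality reads
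\begin{equation}\label{mean}
w(0)\le\frac1{|B_{1/2}|}\int_{B_{1/2}}w\,dy+\int\psi F\,dy\,.
\end{equation}

\begin{pro}\label{pro-smooth}
Given $\beta\ge-q$ and $K>0$, there are $T_K\in(0,1]$ and $C_K>0$ with the following property. If $\rho\in\W_1$, $u_0$ is bounded with compact support and $\norm{\rho u_0}_\beta\le K$, then the energy solution satisfies \eqref{bounds} in $(0,T_K)$.
\end{pro}

\begin{proof}
By comparison with the solution starting from $|u_0|$, we may assume $u\ge0$.

We first check that $u$ has bounded support on bounded time intervals. The function $\varphi=(1+|x|^2)^{(2-\gamma)/2}$ satisfies $\Delta\varphi\ge0$ and $|\nabla\varphi|^2\le B\rho\varphi$ for some $B>0$. So $P=(Ae^{Bt}-\varphi)_+$ satisfies $\rho P_t\ge(m-1)P\Delta P+|\nabla P|^2$ where it is positive. Hence $(\frac{m-1}mP)^{1/(m-1)}$ is a strong supersolution, and for large $A$ it lies above $u$ by Kato's inequality. It follows that
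\[
S(t):=\norm{u(t)}_{\infty,\beta}\qquad\text{and}\qquad I(t):=\norm{\rho u(t)}_\beta
\]
are locally bounded on $[0,\infty)$.

On $B_{1/2}$ we have $u^z(t)\le CS(t)$ and $\rho^z\ge1/C$. On the same ball, $\rho^z\le C$ if $|z|\ge3$, and $\rho^z\le C|y+z/r(z)|^{-\gamma}$ otherwise. In both cases
\[
\int_{B_\varepsilon\cap B_{1/2}}|y|^{2-N}\rho^z\,dy\le C\varepsilon^{2-\gamma}\qquad\forall\varepsilon>0\,.
\]
By (K1), $-\Delta(u^z)^m\le\rho^zu^z/((m-1)t)$ for a.e.\ $t$. We apply \eqref{mean}, split the last integral at $|y|=\varepsilon$, and take the essential supremum over $z$. This yields
\[
S^m\le CS^{m-1}I+\frac Ct\big(S\varepsilon^{2-\gamma}+I\varepsilon^{2-N}\big)\,.
\]
With $\varepsilon^{N-\gamma}=I/S$ the last term becomes $Ct^{-1}S^{1-\theta}I^\theta$. Therefore
\begin{equation}\label{SI}
S(t)\le C\big(I(t)+t^{-\lambda}I(t)^{\theta\lambda}\big)\qquad\text{for a.e. }t>0\,.
\end{equation}

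Now test the equation for $u^z$ with a cutoff that is supported in $B_{1/2}$ and equals $1$ on $B_{1/4}$. Using $\rho^z\ge1/C$, (N1) and \eqref{SI}, we get
\[
I(t)\le C_1K+C\int_0^tS^{m-1}I\,ds\le C_1K+C\int_0^t\big(I^{m-1}+s^{-\lambda(m-1)}I^{\theta\lambda(m-1)}\big)I\,ds\,.
\]
Since $\lambda(m-1)<1$, a continuity argument shows that the right-hand side stays below $2C_1K$ up to a time $T_K\le1$. Then \eqref{SI} gives the second bound in \eqref{bounds} for a.e.\ $t$, and by time continuity for every $t$.
\end{proof}

Fix $\Phi:=(1+|x|^2)^{-n}$ with $2n>N-\gamma+q$. By (N3),
\begin{equation}\label{tail}
\int_{\{|x|>R\}}\Phi\,d|\mu|\le CR^{N-\gamma+q-2n}\norm\mu_{-q}\qquad\forall R\ge1\,.
\end{equation}
The next lemma is essentially contained in \cite{MP}. We recall the argument because we need uniform constants.

\begin{lem}\label{lem-restart}
Let $\rho\in\W_1$, and let $T_K$ correspond to $\beta=-q$. Each function $u_0$ with $\norm{\rho u_0}_{-q}\le K$ generates a solution $t\mapsto\mathsf S(t)u_0$ in $(0,T_K)$, with datum $\rho u_0$, that satisfies \eqref{bounds} for $\beta=-q$. For two such functions,
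\begin{equation}\label{stab}
\int\big(\mathsf S(t)u_0-\mathsf S(t)\hat u_0\big)_+\Phi\rho\,dx\le C_K'\int(u_0-\hat u_0)_+\Phi\rho\,dx\qquad\forall t\in(0,T_K)\,.
\end{equation}
If $u$ is any solution in $(0,T)$ and $\norm{\rho u(s)}_{-q}\le K$, then $u(s+t)=\mathsf S(t)u(s)$ for $0<t<\min\{T_K,T-s\}$. Moreover, $\nabla u^m\in L^2_\loc(\R^N\times(0,T))$.
\end{lem}

\begin{proof}
For bounded data with compact support we use Kato's inequality, $|\Delta\Phi|\le C\jb x^{-2}\Phi$, \eqref{bounds} and \eqref{weight}. Since $q(m-1)=2-\gamma$, they give
\[
\frac d{dt}\int(u-\hat u)_+\Phi\rho\,dx\le\int(u^m-\hat u^m)_+|\Delta\Phi|\,dx\le C(K)\,t^{-\lambda(m-1)}\int(u-\hat u)_+\Phi\rho\,dx\,.
\]
This proves \eqref{stab} for such data. For general $u_0$, the energy solutions with truncated data are therefore a Cauchy sequence in $C([0,T_K);L^1(\R^N,\Phi\rho))$. Their limit $\mathsf S(t)u_0$ inherits \eqref{bounds} and \eqref{stab}. It also inherits the local bound on $\nabla u^m$ in $L^2$, obtained by testing with $u^m\eta^2$ for a cutoff $\eta$. The assertions about $u$ now follow from (K2).
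\end{proof}

\subsection{Oscillation and compactness}
By a \emph{weak solution} in a cylinder we mean a bounded distributional solution that is continuous in time with values in $L^1_\loc$ and has $\nabla u^m\in L^2_\loc$. Oscillations are understood in the essential sense. Let $Q(R):=B_R\times(-R^{2-\gamma},0)$.

\begin{pro}\label{pro-osc}
For all $L,\omega>0$ there is $\kappa\in(0,1)$ with the following property. Let $\rho$ satisfy \eqref{weight} in $B_R$ with $d\le\kappa R$, and let $u$ be a weak solution in $Q(R)$ with $|u|\le L$. Then $\osc_{Q(\kappa R)}u^m\le\omega$.
\end{pro}

The proof is in Appendix \ref{app}. If $\gamma=0$ the parameter $d$ plays no role. Thus the proposition also applies, with $\gamma=0$, around any point near which $\rho$ is bounded above and away from zero. In particular, every solution is continuous where $x\neq0$.

\begin{pro}\label{pro-comp}
Let $\beta\ge-q$ and $T<\infty$. Let $u_k$ be solutions in $(0,T)$ with weights $\rho_k\in\W_{d_k}$ and data $\mu_k$, which satisfy \eqref{bounds} in $(0,T)$ with a constant independent of $k$.
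\begin{enumerate}[\rm(i)]
\item Along a subsequence, $\rho_k\wto\rho$, $\mu_k\wto\mu$, and $u_k\to u$ locally uniformly in $(\R^N\setminus\{0\})\times(0,T)$. The limit $u$ is a solution with weight $\rho$ and datum $\mu$, and it satisfies \eqref{bounds}. If $d_k\to0$, then $\rho\in\W_0$, $u$ is continuous, and $u_k\to u$ in $L^\infty_\loc(\R^N\times(0,T))$.
\item Let $\beta>-q$ and $|z_k|\to\infty$. Along a subsequence, $\rho_k^{z_k}\wto\bar\rho$, $\mu_k^{z_k}\wto\bar\mu$, and $u_k^{z_k}\to\bar u$ locally uniformly in $\R^N\times(0,T)$. Here $\underline C\le\bar\rho\le\overline C$, and $\bar u$ is a solution with weight $\bar\rho$ and datum $\bar\mu$, in the sense of Definition \ref{def-sol} with $\gamma=0$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) The norms $\norm{\mu_k}_\beta$ are bounded by lower semicontinuity, so weights and data converge along a subsequence. By Lemma \ref{lem-restart} and Proposition \ref{pro-osc}, the $u_k$ are equicontinuous away from $x=0$, and the Ascoli--Arzel\`a theorem provides $u$. The functions $u_k$ are locally uniformly bounded. Hence $\rho_ku_k(t)\wto\rho u(t)$ and $\rho_k|u_k(t)|\wto\rho|u(t)|$, and both the equation and \eqref{bounds} pass to the limit. Also $u\in C((0,T);L^1_\loc(\R^N,\rho))$, because $u$ is locally bounded and continuous off $x=0$. For $\phi\in C_c^\infty(\R^N)$ we have
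\[
\Big|\int u_k(t)\phi\rho_k\,dx-\int\phi\,d\mu_k\Big|\le\int_0^t\!\!\int|u_k|^m|\Delta\phi|\,dx\,ds\le C_\phi\int_0^ts^{-\lambda(m-1)}ds\,,
\]
since $\rho_k\ge1/C_\phi$ on the support of $\phi$. Letting $k\to\infty$ and then $t\to0$ shows that the datum of $u$ is $\mu$.

Suppose that $d_k\to0$, and fix $t\in(0,T)$ and $\omega>0$. Proposition \ref{pro-osc}, applied in a cylinder whose top lies slightly above $t$, gives a neighborhood $V$ of $(0,t)$ such that $\osc_Vu_k\le\omega$ for all large $k$. Hence $\osc_Vu\le\omega$ and $\limsup_k\norm{u_k-u}_{L^\infty(V)}\le2\omega$. The last assertion follows.

(ii) Here $s_k:=\jb{z_k}/(2r(z_k))\to\infty$. By \eqref{bounds} and (N1),
\[
|u_k^{z_k}(t)|\le Ct^{-\lambda}\ \text{ in }B_{s_k}\,,\qquad\int_{B_s}|u_k^{z_k}(t)|\rho_k^{z_k}\,dy\le Cs^N\ \text{ for }1\le s\le s_k\,.
\]
On each fixed ball, $\underline C-o(1)\le\rho_k^{z_k}\le\overline C+o(1)$. The argument for (i) is local, so it applies with no exceptional point. The two bounds above place $\bar u$ in the required class.
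\end{proof}

\section{Uniqueness for signed measures}\label{sec-uniq}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
We begin with (ii). Let $\eta_j$ be a standard mollifier supported in $B_{1/j}$, and set $u_{0j}:=\rho^{-1}\,\eta_j*(\chi_{B_j}\mu)$. These functions are bounded and compactly supported. Moreover $\rho u_{0j}\wto\mu$, and $\norm{\rho u_{0j}}_\beta\le CK$ by (N2). Propositions \ref{pro-smooth} and \ref{pro-comp}(i) yield a solution satisfying \eqref{bounds}, after renaming $T_K$ and $C_K$. We call it a \emph{constructed} solution. If finitely many data are treated along a common subsequence, ordered data give ordered constructed solutions. If $\mu\ge0$, the constructed solution is nonnegative, and by (K1)
\begin{equation}\label{BC}
t\mapsto t^{\frac1{m-1}}u(x,t)\quad\text{is nondecreasing in }(0,T_K)\,.
\end{equation}

We turn to (i). Let $u$ be any solution with datum $\mu$, and let $s_j\downarrow0$. Along a subsequence,
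\[
\rho\,u_\pm(s_j)\wto\nu_\pm\,,\qquad\text{where }\nu_\pm\ge0\,,\quad\norm{\nu_\pm}_{-q}<\infty\,,\quad\nu_+-\nu_-=\mu\,.
\]

\medskip\noindent\textbf{Claim 1:} \emph{There are nonnegative solutions $U_\pm$ with data $\nu_\pm$ such that $u_\pm\le U_\pm$ for small times, and}
\begin{equation}\label{gap}
U_\pm(s_j)-u_\pm(s_j)\to0\qquad\text{in }L^1_\loc(\R^N,\rho)\,.
\end{equation}
Let $K$ bound $\norm{\rho u(s_j)}_{-q}$. By Lemma \ref{lem-restart},
\[
u_\pm(s_j+t)\le\mathsf S(t)\big[u_\pm(s_j)\big]\qquad\text{for }0<t<\min\{T_K,T-s_j\}\,.
\]
By Proposition \ref{pro-comp}(i), along a further subsequence the right-hand sides converge to nonnegative solutions $U_\pm$ with data $\nu_\pm$. The time continuity of $u$ gives $u_\pm\le U_\pm$. The measures $\rho\,(U_\pm-u_\pm)(s_j)$ are thus nonnegative, and they converge vaguely to $\nu_\pm-\nu_\pm=0$. This is \eqref{gap}.

\medskip\noindent\textbf{Claim 2:} \emph{We have $\nu_\pm=\mu_\pm$.}

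Let $\nu:=\nu_+\wedge\nu_-$. Construct solutions for $\nu$, $\nu_+$ and $\nu_-$ along a common subsequence, and call $W$ the first one. By (K3) the other two coincide with $U_+$ and $U_-$ for small times. At each point at least one of $u_+$, $u_-$ vanishes. Therefore, for small times,
\[
0\le W\le\min\{U_+,U_-\}\le(U_+-u_+)+(U_--u_-)\,.
\]
By \eqref{gap}, $\rho W(s_j)\wto0$, which means that $\nu=0$. So $\nu_+$ and $\nu_-$ are mutually singular, and they form the Jordan decomposition of $\mu$.

\medskip\noindent\textbf{End of proof.} Let $\hat u$ be a second solution with datum $\mu$. We apply both claims to $\hat u$ along a further subsequence. By Claim 2 and (K3), the functions $U_\pm$ are the same for $u$ and for $\hat u$, for small times. Hence \eqref{gap} gives $u(s_j)-\hat u(s_j)\to0$ in $L^1_\loc(\R^N,\rho)$. By \eqref{tail}, the convergence also holds in $L^1(\R^N,\Phi\rho)$. Lemma \ref{lem-restart} then gives, for small $t>0$,
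\[
\int|u(s_j+t)-\hat u(s_j+t)|\,\Phi\rho\,dx\le C_K'\int|u(s_j)-\hat u(s_j)|\,\Phi\rho\,dx\to0\,.
\]
Thus $u=\hat u$ for small times, and by (K2) in all of $(0,T)$.

Finally, let $u,\hat u$ have data $\mu\le\hat\mu$. By uniqueness they are constructed solutions for small times, so they are ordered there. Lemma \ref{lem-restart} propagates the ordering across any compact subinterval of $(0,T)$ in finitely many steps.
\end{proof}

\section{Convergence to self-similar solutions}\label{sec-asym}

For $R\ge1$, the definitions give
\begin{equation}\label{scale}
u_\xi(x,t)=\frac{a(R\xi)}{a(\xi)}\,u_{R\xi}\Big(\frac xR,\frac{\tau(\xi)}{\tau(R\xi)}\,t\Big)\,,\qquad
\mu_\xi(RE)=\frac{a(R\xi)}{a(\xi)}\,R^{N-\gamma}\mu_{R\xi}(E)\,.
\end{equation}
Moreover $\tau(R\xi)/\tau(\xi)\to R^\sigma$ and $\tau(\xi)\to\infty$. Fix $\alpha'\in(-q,\alpha)$. Potter's bound \cite[Theorem 1.5.6]{BGT} states that $a(R\xi)/a(\xi)\le2R^{-\alpha'}$ for all $R\ge1$ and all large $\xi$. Hence, for any measure $\nu\ge0$,
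\begin{equation}\label{potter}
\limsup_{\xi\to\infty}\nu_\xi(B_1)<\infty\quad\Longrightarrow\quad\nu_\xi(B_R)\le CR^{N-\gamma-\alpha'}\ \text{ for all }R\ge1\text{ and all large }\xi\,.
\end{equation}

\subsection{Locally uniform convergence}

\begin{lem}\label{lem-cluster}
Let $\rho\in\W_1$, and suppose that
\begin{equation}\label{two-sided}
\limsup_{\xi\to\infty}|\mu_\xi|(B_1)<\infty\,.
\end{equation}
Then there is a global solution $u$ with datum $\mu$, and $\limsup_\xi\norm{\mu_\xi}_{-q}<\infty$. Furthermore:
\begin{enumerate}[\rm(i)]
\item if $\limsup_\xi\norm{\mu_\xi}_\beta<\infty$ for some $\beta\ge-q$, then for every $T<\infty$ the solutions $u_\xi$, for large $\xi$, satisfy \eqref{bounds} in $(0,T)$ with a common constant;
\item every sequence $\xi_k\to\infty$ has a subsequence along which $\rho_\xi\wto\tilde\rho\in\W_0$, $\mu_\xi\wto\tilde\mu$, and $u_\xi\to\tilde u$ in $L^\infty_\loc(\R^N\times(0,\infty))$, where $\tilde u$ is continuous and is the global solution with weight $\tilde\rho$ and datum $\tilde\mu$.
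\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{potter} and (N3), $\norm{\mu_\xi}_{-q}\le K$ for large $\xi$. Undoing the scaling in Theorem \ref{thm-wp}(ii) gives solutions with datum $\mu$ in $(0,\tau(\xi)T_K)$. By uniqueness they define a global solution.

For (i), let $\norm{\mu_\xi}_\beta\le K$ for large $\xi$, and fix $R\ge1$ with $R^\sigma T_K>2T$. By Theorem \ref{thm-wp}, $u_{R\xi}$ satisfies \eqref{bounds} in $(0,T_K)$. Then \eqref{scale} and (N2) transfer these bounds to $u_\xi$ in $(0,T)$. Part (ii) follows from (i) with $\beta=-q$, Proposition \ref{pro-comp}(i) with $d_k=1/\xi_k$, and a diagonal argument.
\end{proof}

For the converse implications we need a substitute for the Aronson--Caffarelli estimate. That estimate concerns nonnegative solutions, and its weighted form is \cite[Theorem 2.6]{GMPS}.

\begin{lem}\label{lem-AC}
There are $\varepsilon_0,t_0\in(0,1)$ with the following property. Let $u$ be a global solution with weight $\rho\in\W_{\varepsilon_0}$ and datum $\mu$. If $\mu_+(B_{\varepsilon_0})\ge1$ and $\norm{\mu_-}_{-q}\le\varepsilon_0$, then $u(t_0)\ge\varepsilon_0$ a.e.\ in $B_{\varepsilon_0}$.
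\end{lem}

\begin{proof}
Let $K-1$ bound the norm $\norm\cdot_{-q}$ of all probability measures on $B_1$, and set $t_0:=T_K/2$. Suppose that, for each $k\ge2$, the statement fails with $\varepsilon_0=1/k$ for a triple $(\rho_k,\mu_k,u_k)$. The measures
\[
\nu_k:=\frac{\chi_{B_{1/k}}(\mu_k)_+}{(\mu_k)_+(B_{1/k})}-(\mu_k)_-
\]
satisfy $\nu_k\le\mu_k$, $\norm{\nu_k}_{-q}\le K$ and $\nu_k\wto\delta_0$. By Theorem \ref{thm-wp} they generate solutions $v_k\le u_k$ in $(0,T_K)$. By Proposition \ref{pro-comp}(i), a subsequence converges in $L^\infty_\loc$ to a continuous solution $V$ with datum $\delta_0$ and some weight $\rho\in\W_0$. By uniqueness, $V$ is nonnegative and satisfies \eqref{BC}.

The choice of $u_k$ forces $V(0,t_0)=0$, and hence $V(0,t)=0$ for all $t\le t_0$. For $s\in(0,t_0)$, the continuous function $w:=\int_s^{t_0}V^m\,dt\ge0$ vanishes at the origin, and $\Delta w=\rho\,(V(t_0)-V(s))$. Applying \eqref{mean} to $-w$, we obtain
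\[
\int\psi\,V(s)\rho\,dx\le\int\psi\,V(t_0)\rho\,dx<\infty\,.
\]
But the left-hand side tends to $\infty$ as $s\to0$, because $\rho V(s)\wto\delta_0$ and $\psi$ blows up at the origin. This is a contradiction.
\end{proof}

\begin{lem}\label{lem-taub}
Let $u$ be a global solution whose datum satisfies \eqref{one-sided}. If $\limsup_\xi\norm{u_\xi(t_0)}_{L^\infty(B_1)}<\infty$, then \eqref{two-sided} holds.
\end{lem}

\begin{proof}
Otherwise there are $\xi_k\to\infty$ and $R_k\to\infty$ such that $(\mu_{\xi_k})_+(B_1)=R_k^{N-\gamma+q}$. The function $R_k^{-q}u_{\xi_k}(R_kx,t)$ is a global solution with weight $\rho_{R_k\xi_k}$ and datum
\[
\hat\mu_k(E):=R_k^{-(N-\gamma+q)}\mu_{\xi_k}(R_kE)\,.
\]
We have $(\hat\mu_k)_+(B_{1/R_k})=1$. By \eqref{potter} applied to $\mu_-$ and by (N3), $\norm{(\hat\mu_k)_-}_{-q}\le CR_k^{-q-\alpha'}\to0$. For large $k$, Lemma \ref{lem-AC} gives $u_{\xi_k}(t_0)\ge\varepsilon_0R_k^q$ in $B_{\varepsilon_0R_k}$, contrary to the assumption.
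\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
Assume (a). Then \eqref{two-sided} holds by the Banach--Steinhaus theorem. By Lemma \ref{lem-cluster}(ii), every limit point of $u_\xi$ is a continuous global solution with weight $\rho_*$ and datum $\mu_*$. There is only one such solution by Theorem \ref{thm-wp}, so (b) holds. Letting $\xi\to\infty$ in \eqref{scale} gives $\U(x,t)=R^{-\alpha}\U(x/R,R^{-\sigma}t)$, which is the stated self-similarity.

Assume (b). Then \eqref{two-sided} holds by Lemma \ref{lem-taub}. By Lemma \ref{lem-cluster}(ii), every limit point of $\mu_\xi$ equals the vague limit of $\rho_*\U(t)$ as $t\to0$. Hence (a) holds.
\end{proof}

The next lemma describes solutions far from the origin.

\begin{lem}\label{lem-far}
In the setting of Proposition \ref{pro-comp}{\rm(ii)}, let $\ell\in\R$. Then $\mu_k^{z_k}-\ell\rho_k^{z_k}\wto0$ if and only if $u_k^{z_k}(t)\to\ell$ locally uniformly for every $t\in(0,T)$.
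\end{lem}

\begin{proof}
Let $(\bar\rho,\bar\mu,\bar u)$ be any limit point. The constant $\ell$ is a solution with weight $\bar\rho$ and datum $\ell\bar\rho$. So, by Theorem \ref{thm-wp} with $\gamma=0$, we have $\bar\mu=\ell\bar\rho$ if and only if $\bar u\equiv\ell$.
\end{proof}

\begin{lem}\label{lem-tailU}
Let $\U$ be a global solution with weight $\rho_*\in\W_0$ and datum $\mu_*$, such that $\U(x,t)=t^{-\lambda_\alpha}\U(t^{-1/\sigma}x,1)$. Suppose that $\mu_*=U_0\rho_*$ in $\R^N\setminus\{0\}$, where $U_0$ is continuous and homogeneous of degree $-\alpha$. Let $\beta\in(-q,\alpha]$. Then every sequence $|z_k|\to\infty$ has a subsequence along which, for some $\ell\in\R$ and every $t>0$,
\begin{equation}\label{ell}
U_0^{z_k}\to\ell\quad\text{and}\quad\U^{z_k}(t)\to\ell\qquad\text{locally uniformly.}
\end{equation}
\end{lem}

\begin{proof}
Since $\beta\le\alpha$, we can arrange that $\jb{z_k}^\beta U_0(z_k)\to\ell$. The first limit then follows from $r(z_k)=o(|z_k|)$ and the uniform continuity of $U_0$ on the unit sphere. Also $\norm{\mu_*}_\beta<\infty$. So $\U$ satisfies \eqref{bounds} for small times, and by self-similarity on every bounded interval. Lemma \ref{lem-far} gives the second limit.
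\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-self}]
We may assume $\underline C\le c\le\overline C$. The weight and the datum are invariant under the scaling with $a(\xi)=\xi^{-\alpha}$. Hence Lemma \ref{lem-cluster} and Theorem \ref{thm-gen} give a continuous self-similar global solution, which is radial and nonnegative by Theorem \ref{thm-wp}. Lemma \ref{lem-tailU} with $\beta=\alpha$ gives $s^\alpha g_\alpha(s)\to b$. By \eqref{BC}, $s^{-q}g_\alpha(s)$ is nonincreasing, so $g_\alpha>0$ on $(0,\infty)$. Finally, $R^{-q}\U_\alpha(Rx,t)$ is a solution with the same weight and with datum $R^{-q-\alpha}bc|x|^{-\alpha-\gamma}$. For small $R$, Lemma \ref{lem-AC} applies to it and gives $g_\alpha(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
Since $u_\xi(x,t)=t^{-\lambda_\alpha}u_{\xi t^{1/\sigma}}(t^{-1/\sigma}x,1)$, property \eqref{conv-loc} is equivalent to $u_\xi\to\U_\alpha$ in $L^\infty_\loc(\R^N\times(0,\infty))$. Each of (a) and (b) implies \eqref{two-sided}, by the Banach--Steinhaus theorem and by Lemma \ref{lem-taub} respectively. Let $(\tilde\rho,\tilde\mu,\tilde u)$ be any limit point given by Lemma \ref{lem-cluster}(ii). Along the corresponding subsequence $|x|^{-\alpha}\rho_\xi\wto|x|^{-\alpha}\tilde\rho$, because $\alpha+\gamma<N$.

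If (a) holds, then $\tilde\mu=b|x|^{-\alpha}\tilde\rho$, and $\tilde\rho=c|x|^{-\gamma}$ if $\alpha\ne0$. By uniqueness $\tilde u=\U_\alpha$. When $\alpha=0$ this is the constant $b$, whatever $\tilde\rho$ is. So (b) holds.

If (b) holds, then $\tilde u=\U_\alpha$. When $\alpha=0$ this gives $\tilde\mu=b\tilde\rho$. When $\alpha\ne0$, we use that $\U_\alpha$ solves the equation with both weights $\tilde\rho$ and $c|x|^{-\gamma}$. Subtracting, we find that for a.e.\ $x$
\[
\big(\tilde\rho(x)-c|x|^{-\gamma}\big)\big(\U_\alpha(x,t)-\U_\alpha(x,s)\big)=0\qquad\forall s,t>0\,.
\]
The function $\U_\alpha(x,\cdot)$ is not constant, since it behaves like $g_\alpha(0)t^{-\lambda_\alpha}$ as $t\to\infty$. Hence $\tilde\rho=c|x|^{-\gamma}$, and then $\tilde\mu=bc|x|^{-\alpha-\gamma}$. So (a) holds.
\end{proof}

\subsection{Global convergence}

\begin{proof}[Proof of Theorem \ref{thm-glob}]
We know that $u_\xi\to\U$ in $L^\infty_\loc$, and that $|\mu_\xi|$ is bounded on each ball for large $\xi$. Given sequences $\xi_k\to\infty$ and $|z_k|\to\infty$, we abbreviate $(\rho_k,\mu_k,u_k):=(\rho_{\xi_k},\mu_{\xi_k},u_{\xi_k})$, and we always pass to a subsequence that satisfies \eqref{ell}. Condition (A) is then equivalent to
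\begin{equation}\label{A-seq}
\mu_k^{z_k}-\ell\rho_k^{z_k}\wto0\qquad\text{along all such sequences.}
\end{equation}
Moreover, to prove
\begin{equation}\label{beta-bdd}
\limsup_{\xi\to\infty}\norm{\mu_\xi}_\beta<\infty\,,
\end{equation}
it is enough to show that $|\mu_k^{z_k}|(B_{1/2})$ cannot tend to infinity along such sequences.

\medskip\noindent\textbf{Claim 1:} \emph{{\rm(A)} implies {\rm(B)}.}

By \eqref{A-seq} and the Banach--Steinhaus theorem, \eqref{beta-bdd} holds. If the convergence in (B) failed at some $t>0$, there would be $\varepsilon>0$, $\xi_k\to\infty$ and $z_k\ne0$ such that
\[
\jb{z_k}^\beta\,|u_k(z_k,t)-\U(z_k,t)|\ge\varepsilon\,.
\]
Local convergence forces $|z_k|\to\infty$. By Lemma \ref{lem-cluster}(i), Lemma \ref{lem-far} and \eqref{A-seq}, we have $u_k^{z_k}(0,t)\to\ell$. By \eqref{ell}, $\U^{z_k}(0,t)\to\ell$ as well, a contradiction.

\medskip\noindent\textbf{Claim 2:} \emph{{\rm(B)} implies \eqref{beta-bdd}.}

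By (B) and \eqref{ell},
\begin{equation}\label{uk-ell}
u_k^{z_k}(t)\to\ell\quad\text{locally uniformly, for every }t>0\,.
\end{equation}
By (B) and (N1), $(\mu_k^{z_k})_-(B_1)\le C_0$ for large $k$. Suppose that $(\mu_k^{z_k})_+(B_{1/2})\to\infty$, and fix $L>C_0+|\ell|\,\overline C\,|B_1|$. For large $k$, choose $\vartheta_k\in(0,1]$ so that
\[
\nu_k:=\vartheta_k\,\chi_{B_{r(z_k)/2}(z_k)}\,(\mu_k)_+-(\mu_k)_-\qquad\text{satisfies}\qquad(\nu_k^{z_k})_+(B_{1/2})=L\,.
\]
If $B_{r(z)/2}(z)$ meets $B_{r(z_k)/2}(z_k)$, then $\jb z$ is comparable to $\jb{z_k}$. Hence $\norm{\nu_k}_\beta\le K$ for some $K$ independent of $k$. Since $\nu_k\le\mu_k$, Theorem \ref{thm-wp} gives solutions $v_k\le u_k$ in $(0,T_K)$, with data $\nu_k$, that satisfy \eqref{bounds}.

Let $(\bar\rho,\bar\nu,\bar v)$ be a limit point of $(\rho_k^{z_k},\nu_k^{z_k},v_k^{z_k})$, as in Proposition \ref{pro-comp}(ii). By \eqref{uk-ell} we have $\bar v\le\ell$, and letting $t\to0$ gives $\bar\nu\le\ell\bar\rho$. Take $\phi\in C_c(B_1)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$. Then
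\[
L-C_0\le\int\phi\,d\bar\nu\le|\ell|\,\overline C\,|B_1|\,,
\]
which contradicts the choice of $L$.

\medskip\noindent\textbf{End of proof.} Assume (B). By Claim 2 and Lemma \ref{lem-cluster}(i), we may apply Lemma \ref{lem-far}. It turns \eqref{uk-ell} into \eqref{A-seq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The hypothesis implies (a) and, by (N1), condition (A) with $\beta=0$.

(ii) Given $\varepsilon>0$, there is $R_\varepsilon$ such that $|\xi^\alpha u_0(\xi x)-b|x|^{-\alpha}|\le\varepsilon|x|^{-\alpha}$ for $|x|\ge R_\varepsilon/\xi$. The variation of $\mu_\xi-b|x|^{-\alpha}\rho_\xi$ on $B_{R_\varepsilon/\xi}$ is $O(\xi^{\alpha+\gamma-N})$. This gives (a), and (A) with $\beta=\alpha$.

(iii) Condition (a) holds. By \eqref{scale} and Lemma \ref{lem-cluster}(i), for $R\ge1$ and large $\xi$,
\[
\int_{B_R}|u_\xi(1)|\rho_\xi\,dx=R^{N-\gamma-\alpha}\int_{B_1}|u_{R\xi}(R^{-\sigma})|\rho_{R\xi}\,dx\le CR^{N-\gamma-\alpha}\,.
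\]
Summing over dyadic annuli, we get
\[
\int_{\{|x|>2R\}}|u_\xi(1)|\,\Psi|x|^{-\gamma}dx\le C\int_{\{|x|>R\}}\Psi|x|^{-\alpha-\gamma}dx\,.
\]
The right-hand side tends to $0$ as $R\to\infty$, and the same bound holds for $g_\alpha$. We conclude by \eqref{conv-loc}.

(iv) In both cases \eqref{two-sided} holds, $|\mu_\xi|(B_R\setminus B_\varepsilon)\to0$ for $0<\varepsilon<R$, and $\mu_\xi(B_1)\to M$. In the second case the last limit follows by summing over dyadic annuli, since
\[
\int_{B_{2R}\setminus B_R}u_0\rho\,dx\to bc\,|\mathbb S^{N-1}|\log2\qquad\text{as }R\to\infty\,.
\]
Thus $\mu_\xi\wto M\delta_0$, and Theorem \ref{thm-gen} applies with $\alpha=N-\gamma$. Condition (A) holds with $\beta=0$ and $U_0=0$. In the first case this is because $|\mu_\xi|(B_1^c)\to0$ and $\jb z^\gamma\le r(z)^N$. In the second case it is because $|\mu_\xi|\le C\rho_\xi/\log\xi$ outside $B_1$.
\end{proof}

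\appendix

\section{Proof of the oscillation estimate}\label{app}

Throughout, $u$ is a weak solution in $\mathcal C_1$, where $\mathcal C_s:=B_s\times(-s,0)$. We assume $|u|\le L$ and
\begin{equation}\label{unit}
2^{-\gamma}\underline C\le\rho\le\overline C|x|^{-\gamma}\qquad\text{in }B_1\,.
\end{equation}
We write $v:=u^m$ and $u=\zeta(v)$, so that $\zeta'\ge c_0:=L^{1-m}/m$ on $[-L^m,L^m]$. The measure of a set $E$ with respect to $\rho\,dx$ or $\rho\,dx\,dt$ is denoted by $|E|_\rho$. Constants may depend on $L$.

Let $f$ be Lipschitz and nondecreasing on the range of $v$, and let $H'(s)=f(s^m)$. For smooth $\eta\ge0$ with compact support in space and $t_1<t_2$, we have
\begin{equation}\label{energy}
\Big[\int H(u)\eta^2\rho\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int f'(v)|\nabla v|^2\eta^2\le\int_{t_1}^{t_2}\!\!\int\Big(2|f(v)||\nabla v||\nabla\eta|\eta+H(u)\,\partial_t(\eta^2)\,\rho\Big)\,.
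\end{equation}
To see this, test the identity $\rho\,(u(t)-u(t-h))=\Delta\int_{t-h}^tv\,ds$ with $f(v(t))\eta^2/h$. Then use the convexity inequality $H(u(t))-H(u(t-h))\le f(v(t))(u(t)-u(t-h))$, integrate in time and let $h\to0$.

\begin{lem}\label{lem-DG}
For all $R\in(0,1]$ and $\Gamma>0$ there is $\nu(R,\Gamma)>0$ with the following property. Let $-L^m\le k<k+s\le L^m$ and $\zeta(k+s)-\zeta(k)\le\Gamma s$. If $v\le k+s$ in $\mathcal C_R$ and $|\{v>k\}\cap\mathcal C_R|_\rho\le\nu(R,\Gamma)$, then $v\le k+s/2$ in $\mathcal C_{R/2}$.
\end{lem}

\begin{proof}
Set $k_j:=k+(1-2^{-j})s/2$, $R_j:=(1+2^{-j})R/2$ and $Y_j:=|\{v>k_j\}\cap\mathcal C_{R_j}|_\rho$. Let $\eta_j$ be a standard cutoff that equals $1$ on $\mathcal C_{R_{j+1}}$ and vanishes near the parabolic boundary of $\mathcal C_{R_j}$. In \eqref{energy} take $f(v)=(v-k_j)_+$, with $H(\zeta(k_j))=0$. Then
\[
\tfrac{c_0}2(v-k_j)_+^2\le H(u)\le\Gamma s^2\chi_{\{v>k_j\}}\,.
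\]
Using the lower bound in \eqref{unit}, we find that $w:=(v-k_j)_+\eta_j$ satisfies
\[
\sup_t\int w^2\rho\,dx+\iint|\nabla w|^2\le C4^js^2Y_j\,,
\]
where $C$ depends on $R$ and $\Gamma$. The Hardy--Sobolev inequality bounds the norm of $w(t)$ in $L^{2(N-\gamma)/(N-2)}(\rho)$ by $C\norm{\nabla w(t)}_{L^2}$. Together with H\"older's inequality it gives
\[
(2^{-j-2}s)^{2+2\theta}\,Y_{j+1}\le\iint w^{2+2\theta}\rho\le C\Big(\sup_t\int w^2\rho\,dx\Big)^{\theta}\iint|\nabla w|^2\le C(4^js^2Y_j)^{1+\theta}\,.
\]
Thus $Y_{j+1}\le C\,16^{j(1+\theta)}Y_j^{1+\theta}$, with $C$ independent of $k$ and $s$. Hence $Y_j\to0$ if $Y_0$ is small enough.
\end{proof}

\begin{lem}\label{lem-step}
For every $\omega>0$ there are $\varepsilon_1,R_1\in(0,1)$ such that $\osc_{\mathcal C_1}v\ge\omega$ implies $\osc_{\mathcal C_{R_1}}v\le\osc_{\mathcal C_1}v-\varepsilon_1$.
\end{lem}

\begin{proof}
Let $M:=\esssup_{\mathcal C_1}v$ and $O:=\osc_{\mathcal C_1}v\ge\omega$. Replacing $u$ by $-u$ if necessary, we may assume $M\ge O/2$. Let $\nu:=\nu(1/2,4L/\omega)$. If $|\{v<M-O/2\}\cap\mathcal C_{1/2}|_\rho\le\nu$, then Lemma \ref{lem-DG} applied to $-v$ gives $v\ge M-3O/4$ in $\mathcal C_{1/4}$, and we are done.

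Assume the opposite. Fix $R\in(0,1/2)$ and $R'\in(1/2,1)$, depending only on $\nu$ and on the bounds \eqref{unit}, such that $R\,|B_1|_\rho\le\nu/2$ and $|B_1\setminus B_{R'}|_\rho\le\nu/4$. Then there is $t_1\in(-1/2,-R)$ such that
\[
E:=\{x\in B_{1/2}:\ v(x,t_1)<M-O/2\}\qquad\text{satisfies}\qquad|E|_\rho\ge\nu\,.
\]
Let $\bar u:=\zeta(M)$, $h:=c_0\omega/4$ and $\Gamma:=\zeta'(\omega/4)$. Where $u\ge\bar u-h$ we have $v\ge M-\omega/4\ge\omega/4$, and hence $c_0\le\zeta'(v)\le\Gamma$. For $\varepsilon\in(0,h/2)$ define
\[
H(u):=J\Big(\frac{\bar u-u+\varepsilon}h\Big)\,,\qquad J(y):=(y-1-\log y)\,\chi_{(0,1)}(y)\,.
\]
On $(-\infty,\bar u]$ the function $H$ is nondecreasing and $C^{1,1}$, it satisfies $H''\ge(H')^2$, and it vanishes for $u\le\bar u-h$. So $f(v):=H'(\zeta(v))$ is admissible in \eqref{energy}, with $f'\ge c_0f^2$ and $|\nabla H(u)|\le\Gamma f(v)|\nabla v|$.

Set $A:=H(\bar u)$, which tends to $\infty$ as $\varepsilon\to0$, and $F:=H(u)/A\in[0,1]$. Note that $F(t_1)=0$ on $E$. We use \eqref{energy} with a time-independent $\eta\in C_c^\infty(B_1)$ such that $0\le\eta\le1$ and $\eta=1$ on $B_{R'}$. Young's inequality gives, for $A\ge1$ and $t\in(t_1,0)$,
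\[
\int F(t)\eta^2\rho\,dx\le\int\eta^2\rho\,dx-\nu+\frac CA\,,\qquad\int_{t_1}^0\!\int_{B_{R'}}|\nabla F|^2\le\frac CA\,,
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$ the first inequality yields $\int_{B_{R'}}(1-F(t))\rho\,dx\ge\nu/2$. The weight is bounded in some $L^p(B_1)$ with $p>1$. So, by H\"older's inequality, the Lebesgue average of $F(t)$ over $B_{R'}$ is at most $1-2c_1$, with $c_1>0$ independent of $\varepsilon$ and $t$. By the inequalities of Poincar\'e and Chebyshev, the set $\{F>1-c_1\}\cap\mathcal C_R$ has Lebesgue measure at most $C/A$. By H\"older's inequality again, its weighted measure is at most $\nu(R,\Gamma)$ when $\varepsilon$ is small.

On $\{u>\bar u-\varepsilon\}$ we have $F\ge J(2\varepsilon/h)/J(\varepsilon/h)$, and this ratio tends to $1$ as $\varepsilon\to0$. We can therefore fix $\varepsilon$, independently of $u$ and $\rho$, so that
\[
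|\{u>\bar u-\varepsilon\}\cap\mathcal C_R|_\rho\le\nu(R,\Gamma)\,.
\]
Now apply Lemma \ref{lem-DG} with $k=(\bar u-\varepsilon)^m$ and $s=M-k\ge\varepsilon/\Gamma$. It gives $v\le M-\varepsilon/(2\Gamma)$ in $\mathcal C_{R/2}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-osc}]
Choose $\kappa_1\in(0,1)$ with $Q(\kappa_1)\subset\mathcal C_{R_1}$. If $d\le s\le R$, then $u(sx,s^{2-\gamma}t)$ is a weak solution in $\mathcal C_1=Q(1)$, and its weight $s^\gamma\rho(sx)$ satisfies \eqref{unit}. By Lemma \ref{lem-step},
\[
\text{either}\quad\osc_{Q(s)}v<\omega\qquad\text{or}\qquad\osc_{Q(\kappa_1s)}v\le\osc_{Q(s)}v-\varepsilon_1\,.
\]
The second alternative cannot occur for more than $2L^m/\varepsilon_1$ consecutive radii $s=\kappa_1^jR$. So we may take $\kappa:=\kappa_1^{\,j}$ for any integer $j>2L^m/\varepsilon_1$.
\end{proof}

\end{document}
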